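\documentclass[prl,twocolumn,amsmath]{revtex4}
\usepackage{amsfonts,amssymb,amsthm,bbm}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{\large\bf Optimal witness based nonlinear detection of quantum entanglement\\ for any dimension and any number of copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much noise can be tolerated when bipartite entanglement witnesses are measured across several copies of a state. For every local dimension $d$ and every $k$, a ring of witnesses on $k$ copies can detect the isotropic state of visibility $p$ if and only if $p>2/[2+d(3^{1/k}-1)]$. For $k\geq2$ this threshold is reached by two-qubit witnesses none of which detects the state alone, and no higher dimensional or nondecomposable witness does better. The proof rests on a sharp trace inequality for products of positive maps, which also yields a bound for arbitrary noisy states. Moreover, we show that one fixed witness can need any prescribed number of copies. As an application, we obtain the exact threshold for postselected entanglement swapping along chains of isotropic states of any length and dimension.
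\end{abstract}

\maketitle

\section{I. Introduction}

Quantum entanglement \cite{rmp} is the resource behind teleportation \cite{tele}, entanglement based cryptography \cite{ekert} and quantum repeaters \cite{rep}. Before a source is used for such tasks, its entanglement has to be verified.

Deciding separability is NP-hard in general \cite{gurvits}, and experiments usually rely on entanglement witnesses \cite{hhh,gt}. How negative a witness can be is governed by the geometry of the separable states. Vidal and Tarrach \cite{vt} prove that $\rho+\one/2$ is separable for every bipartite state $\rho$. In dual form, a witness of unit trace has no eigenvalue below $-1/2$, see \cite{sc}. The separable ball of Gurvits and Barnum \cite{gb} corresponds to the bound $\Tr W^2\leq(\Tr W)^2$ for witnesses \cite{swz}.

Nonlinear detection enlarges the set of states that given witnesses can reach. Witnesses acting on several copies were introduced in \cite{ph}, and nonlinear corrections to linear witnesses in \cite{gl}. Rico and Huber \cite{rh} measure tensor products of witnesses on the subsystems $AA'|BB'$ of copies of a state, and the author in \cite{rico} tailors such products to a target state. Wang, Zhang, Huang and Fei \cite{wzhf} propose the crossed arrangement $AB'|BA'$ and its extension to more copies. They exhibit witnesses which fail on one copy and succeed on two, and others which fail on two copies and succeed on three. For a two-qubit Bell state with white noise, their three-copy example works for noise weights below $0.206$, and their two-copy example approaches the visibility $1/\sqrt3$. These examples do not tell us how far the strategy can go.

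Sharp limits are known for some related problems. Lami and Huber \cite{lh} find the noise at which two local depolarizing channels make every state separable. In the present language this settles two copies, provided that one of the two measured operators is positive semidefinite. Lami and Giovannetti \cite{lg} treat any number of depolarizing channels with trace preserving operations in between. Recently Trinh et al.\ \cite{trinh} obtained the exact threshold for postselected swapping along chains of isotropic two-qubit states, and a bound for other full rank two-qubit links. These results do not cover qudit witnesses in every position. Such witnesses need not be decomposable, and they do not correspond to physical operations.

In this paper we optimize the strategy of \cite{wzhf} over all witnesses, for all dimensions and all numbers of copies. We give a bound valid for every bipartite state with white noise, and prove that it is attained for maximally entangled states of any Schmidt rank [Observation 1 and Examples 1 and 2]. The main tool is a sharp inequality for the trace of a product of positive maps [Observation 2]. We then extend the step from two to three copies in \cite{wzhf} to an infinite hierarchy, using a single witness [Observation 3 and Example 3]. We also find the exact limit when positive semidefinite operators on any number of subsystems are admitted [Observation 4 and Example 4]. Section II presents these results and their application to entanglement swapping, and Section III contains our conclusions. The proofs are given in the Appendices.

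\section{II. Optimal witness based nonlinear detection of bipartite entanglement}

All Hilbert spaces are finite dimensional. A Hermitian bipartite operator $W$ is called block positive if $\bra{a,b}W\ket{a,b}\geq0$ for all product vectors. An entanglement witness is a block positive operator which is not positive semidefinite. A bipartite operator is separable, that is, a sum of products of positive semidefinite operators, if and only if it has nonnegative overlap with every block positive operator \cite{hhh}.

Consider states $\rho_j$ on $A_jB_j$, $j=1,\dots,k$, and block positive operators $W_j$ on $B_jA_{j+1}$, where $A_{k+1}=A_1$. We call this arrangement a ring of length $k$. Its expectation value is
\begin{equation}\label{ring}
R_k=\Tr\big[(W_1\otimes\cdots\otimes W_k)(\rho_1\otimes\cdots\otimes\rho_k)\big].
\end{equation}
If $\rho_j=\rho$ is separable, then $\rho^{\otimes k}$ is a mixture of products over all $2k$ subsystems, and $R_k\geq0$. Hence $R_k<0$ detects entanglement. The case $k=1$ is linear detection, and $k=2,3$ are the crossed strategies of \cite{wzhf}. We allow $A$ and $B$ to be interchanged in any copy, which includes the ordering $AA'|BB'$ of \cite{rh}. Every pairing of the subsystems of several copies splits into rings, and its expectation value is the product of their values.

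Let $\sigma$ be any state on $\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ with marginals $\sigma_A$ and $\sigma_B$. Put $D=d_Ad_B$ and
\begin{equation}\label{state}
\rho=p\,\sigma+(1-p)\frac{\one}{D},\qquad 0<p\leq1 .
\end{equation}
With $\|\cdot\|$ the operator norm, we define
\begin{equation}\label{q}
\begin{split}
\eta&=\min\{\|\sigma_A\|,\|\sigma_B\|,1/2\},\\
q&=\frac{p\eta D}{p\eta D+2(1-p)} .
\end{split}
\end{equation}
The number $q$ plays the role of a two-qubit visibility, and $q=p$ when $d_A=d_B=2$. Our main result is the following.

\begin{observation}
Let $\rho_1,\dots,\rho_k$ be states of the form (\ref{state}), of arbitrary dimensions, with parameters $q_1,\dots,q_k$.

(a) If $q_1\cdots q_k\leq1/3$, then $R_k\geq0$ for all block positive operators $W_1,\dots,W_k$.

(b) If each $\sigma_j$ is a maximally entangled pure state of some Schmidt rank $r_j\geq2$ and $q_1\cdots q_k>1/3$, then there are witnesses with $R_k<0$. For $k\geq2$ copies of one state $\rho$, they can be chosen such that $\Tr(W_j\rho)\geq0$ for all $j$.
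\end{observation}

The proof is given in Appendix B. For the isotropic state \cite{iso}, $\sigma$ is the projector onto $\ket{\psi_d^+}=d^{-1/2}\sum_i\ket{ii}$, so that $\eta=1/d$ and $D=d^2$. It can therefore be detected by a ring of length $k$ if and only if
\begin{equation}\label{pk}
p>p_k(d)=\frac{2}{2+d\,(3^{1/k}-1)} .
\end{equation}
Here $p_1(d)=1/(d+1)$ is the separability threshold. The value $p_2(d)=(1+\sqrt3)/(d+1+\sqrt3)$ is the threshold of \cite{lh}, which is now seen to hold for two arbitrary witnesses.

\emph{Example 1}. Denote $\ket{\psi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$ and $\ket{\phi^+}=(\ket{01}+\ket{10})/\sqrt2$. The three-copy example of \cite{wzhf} concerns the state
$$
\rho_w=(1-w)\proj{\psi^+}+w\one/4 ,
$$
for which $q=1-w$. In terms of the Pauli operators $X,Y,Z$, consider the witnesses
\begin{equation}\label{V}
\begin{split}
V_1&=\one-X\otimes X-Y\otimes Y+Z\otimes Z,\\
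V_2&=\one+X\otimes X+Y\otimes Y+Z\otimes Z,\\
V_3&=\one+X\otimes X-Y\otimes Y-Z\otimes Z .
\end{split}
\end{equation}
Up to a factor, each of them appears in one of the examples of \cite{wzhf}. By Eq.~(\ref{pauli}) in Appendix B, one copy gives $1+q$, and a ring of two copies gives $1+3q^2$ or $1-q^2$. Thus every arrangement on at most two copies fails. The ring containing all three witnesses gives $R_3=1-3q^3$, and detects $\rho_w$ for
$$
w<1-3^{-1/3}\approx0.307 .
$$
This improves the range $w<0.206$ of \cite{wzhf}. By Observation 1(a), no ring of length three can improve it further.

\emph{Example 2}. For qudits, a natural choice is to take $\proj{\psi_d^+}$ in $k-1$ positions and the reduction witness $\one-d\proj{\psi_d^+}$ in the last one. The projections multiply the visibilities, so this ring detects the isotropic state for $p>(d+1)^{-1/k}$. The optimal threshold (\ref{pk}) is much lower in large dimension, since it decays as $1/d$ for every fixed $k$. For three copies the two thresholds are $0.450$ and $0.311$ when $d=10$, and $0.215$ and $0.043$ when $d=100$. The optimal witnesses act only on a two-dimensional subspace of each qudit.

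Next we state the inequality behind Observation 1(a). To a bipartite operator $W$ we associate the map $\Lambda_W(M)=\Tr_1[(M\otimes\one)W]$ \cite{jam}. It is positive if and only if $W$ is block positive, and $\Tr\Lambda_W(\one)=\Tr W$. Let $\TR\,\Theta=\sum_{i,j}\bra i\Theta(\ket i\bra j)\ket j$ be the trace of a map $\Theta$ regarded as a linear operator. Then
\begin{equation}\label{transfer}
R_k=\TR\,(\Lambda_{W_k}\Lambda_{\rho_k}\cdots\Lambda_{W_1}\Lambda_{\rho_1}).
\end{equation}
Indeed, both sides are linear in each operator, and they agree on product operators.

\begin{observation}
Let $\Lambda_j:M_{n_j}\to M_{n_{j+1}}$, $j=1,\dots,k$, be positive maps between complex matrix algebras, with $n_{k+1}=n_1$. Then
\begin{equation}\label{main}
\TR\,(\Lambda_k\cdots\Lambda_1)\geq-2^{1-k}\prod_{j=1}^k\Tr\Lambda_j(\one).
\end{equation}
The constant is optimal for every $k$.
\end{observation}

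The proof is given in Appendix A. For $k=2$, the inequality says that any two block positive operators on the same system satisfy
$$
\Tr(WV)\geq-\tfrac12\,\Tr W\,\Tr V .
$$
Equivalently, $W+\frac12(\Tr W)\one$ is separable for every block positive $W$. This extends the bound of \cite{vt} from states to witnesses. The bound $\Tr W^2\leq(\Tr W)^2$ and the Cauchy--Schwarz inequality would only give the constant $1$ instead of $1/2$.

The thresholds $p_k(d)$ increase with $k$. Hence longer rings bring no gain for isotropic states if the witnesses can be chosen freely. When the witness is given in advance, which is the situation considered in \cite{wzhf}, arbitrarily long rings can be necessary.

\begin{observation}
Let $W=\one-X\otimes X+Z\otimes Z$. For every $k\geq2$ there is a two-qubit state which is detected by a ring of $k$ witnesses $W$, but by no arrangement of witnesses $W$ on fewer than $k$ copies.
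\end{observation}

\emph{Example 3}. The witness $W$ is the one in Example 1 of \cite{wzhf}. Consider
$$
\ket{\psi_\theta}=\cos\frac\theta2\ket{\psi^-}+\sin\frac\theta2\ket{\phi^+}
$$
and $\rho_\theta=p\proj{\psi_\theta}+(1-p)\one/4$. Every ring of $j$ copies has the value
\begin{equation}\label{cos}
R_j=1+2p^{\,j}\cos j\theta .
\end{equation}
For $\theta=4\pi/(6k-3)$ this is positive for all $j<k$, while it is negative for $j=k$ when $p$ is close enough to $1$, see Appendix C. An unbounded need for copies is also known in a different problem, the activation of genuine multipartite entanglement \cite{pv}.

Furthermore, one may combine witnesses with positive semidefinite operators, as in \cite{rh,wzhf}. We allow these operators to act jointly on any number of subsystems.

\begin{observation}
Divide the subsystems of any number of copies of the state (\ref{state}) into disjoint groups. On each group take a positive semidefinite operator or, for a group of two subsystems, possibly a witness. Suppose that no witness acts on the two halves of the same copy. If $q\leq1/\sqrt3$, then the tensor product of these operators has nonnegative expectation value.
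\end{observation}

The proof is given in Appendix D. Together with Observation 1(b), it shows that $p_2(d)$ is the exact limit of all such strategies for isotropic states.

\emph{Example 4}. In Example 4 of \cite{wzhf}, a noisy Bell state is detected by one witness and a family of positive semidefinite operators. The detected visibilities approach $1/\sqrt3$ as a parameter of the family tends to infinity. For the locally equivalent state $\rho_w$, the single operator $P=4\proj{\phi^+}$ and the witness $V_1$ give $R_2=1-3q^2$, which covers the whole range $q>1/\sqrt3$. By Observation 4, neither more copies nor larger positive semidefinite operators can extend this range.

Our results also apply to entanglement swapping. Let $\rho_1,\dots,\rho_k$ of the form (\ref{state}) be the links of a chain. The node holding $B_jA_{j+1}$, $j<k$, performs an arbitrary measurement, which may depend on the outcomes at other nodes. If $q_1\cdots q_k\leq1/3$, then the state of $A_1B_k$ is separable for every record of outcomes. If the $\sigma_j$ are maximally entangled and $q_1\cdots q_k>1/3$, then some record leaves it entangled, see Appendix D. In particular, a chain of isotropic links with dimensions $d_j$ and visibilities $p_j$ can deliver entanglement if and only if
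\begin{equation}\label{chain}
\prod_{j=1}^k\Big(1+\frac{2(1-p_j)}{p_jd_j}\Big)<3 .
\end{equation}
For two equal links this recovers \cite{lh}, and for $d_j=2$ it recovers the isotropic case of \cite{trinh}. For $k$ equal depolarizing channels with only trace preserving operations in between, the threshold is the larger value $(d+1)^{-1/k}$ \cite{lg}.

For general two-qubit links with smallest eigenvalues $\lambda_j/4$, separability is proved in \cite{trinh} under the condition $\prod_j2(1-\lambda_j)/(2-\lambda_j)\leq1/3$. Taking $p_j=1-\lambda_j$, we only need $\prod_j(1-\lambda_j)\leq1/3$. For weak noise this halves the bound on the chain length, and it is the best possible condition in terms of the $\lambda_j$.

\section{III. Conclusions and discussions}

We have found the exact noise threshold of witness based nonlinear detection for noisy maximally entangled states, in all dimensions and for rings of any length. Two-qubit witnesses are optimal, even among those which need not be decomposable, and they can be chosen to fail individually. The same trace inequality bounds the detection of every full rank state and gives the exact threshold for swapping chains of isotropic states. For a fixed witness, we have shown that the number of copies needed is unbounded.

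Our thresholds concern the sign of an expectation value, and not the number of runs needed to resolve it. We do not claim that Observation 1(a) is tight when $\sigma$ is not maximally entangled. The exact thresholds for partially entangled pure states with noise, and for the multipartite arrangements of \cite{rh,wzhf}, are left open.

\appendix
\begin{widetext}
\section{Appendix A: Observation 2}

We write $\|M\|_1$ and $\|M\|_2$ for the trace norm and the Hilbert--Schmidt norm of a matrix. A map $\Lambda$ is regarded as an operator between Hilbert--Schmidt spaces. Its adjoint is $\Lambda^\dagger$, its operator norm is $\|\Lambda\|_{\rm op}$, and $\|\Lambda\|_{\rm HS}^2=\sum_{i,j}\|\Lambda(\ket i\bra j)\|_2^2$. We put $\Pi(M)=\Tr(M)\one$, with the dimensions given by the context.

A positive map with $\Tr\Lambda(\one)=0$ vanishes. We may therefore assume that all maps are normalized, $\Tr\Lambda_j(\one)=1$. Then $\Lambda_j(\one)$ and $\Lambda_j^\dagger(\one)$ are density matrices, and we have to show that $\TR(\Lambda_k\cdots\Lambda_1)\geq-2^{1-k}$. Equality holds on $M_2$ for $k-1$ maps $\mathrm{id}/2$ and one map $(\Pi-\mathrm{id})/2$, since $\TR\,\Pi=2$ and $\TR\,\mathrm{id}=4$.

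The first lemma is the usual phase averaging argument, cf.\ \cite{vt}.

\begin{lemma}
For a positive map $\Theta:M_n\to M_n$ and any orthonormal basis,
$\TR\,\Theta\geq-\sum_{i\neq j}\bra j\Theta(\proj i)\ket j$.
\end{lemma}

\emph{Proof}. Let $\ket\varphi=\sum_ie^{\mathrm i\theta_i}\ket i$ with independent uniform phases. The term $\bra c\Theta(\ket a\bra b)\ket e$ of $\bra\varphi\Theta(\proj\varphi)\ket\varphi$ survives the average only if $(a,c)=(b,e)$ or $(a,b)=(c,e)$. The average is therefore $\sum_{a\neq c}\bra c\Theta(\proj a)\ket c+\TR\,\Theta$, and it is nonnegative. \qed

For Hermitian $M$, let $a,b\geq0$ be the smallest numbers with $-b\one\leq M\leq a\one$, and put $\nu(M)=\sqrt{ab}$. In the next lemma, part (i) is an entrywise form of the bound in \cite{gb,swz}, part (ii) is the Schur test, and part (iii) is a contraction estimate in the spirit of Birkhoff's theorem \cite{birk}.

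\begin{lemma}
Let $\Lambda$ be a normalized positive map, and let $\Lambda^\dagger(\one)=\sum_i\alpha_i\proj i$ be a spectral decomposition. Then

(i) $\|\Lambda(\ket i\bra j)\|_2^2\leq\alpha_i\alpha_j$, and hence $\|\Lambda\|_{\rm HS}\leq1$;

(ii) $\|\Lambda\|_{\rm op}^2\leq\|\Lambda(\one)\|\,\|\Lambda^\dagger(\one)\|$;

(iii) $\nu(\Lambda(M))\leq\nu(M)/2$ for every Hermitian $M$.
\end{lemma}

\emph{Proof}. (i) The matrix $\Lambda(\proj i)$ is positive semidefinite with trace $\alpha_i$, which settles $i=j$. For $i\neq j$ the matrix $C=\Lambda(\ket i\bra j)$ is traceless. For $t>0$ put
$$
F=t\Lambda(\proj i)+t^{-1}\Lambda(\proj j),\qquad H_\theta=e^{\mathrm i\theta}C+e^{-\mathrm i\theta}C^\dagger .
$$
The matrices $F\pm H_\theta$ are the images of $\proj{v_\pm}$, where $\ket{v_\pm}=t^{1/2}\ket i\pm t^{-1/2}e^{-\mathrm i\theta}\ket j$, so they are positive semidefinite. Thus $\|H_\theta\|_1\leq\Tr F=t\alpha_i+t^{-1}\alpha_j$. The infimum over $t$ gives $\|H_\theta\|_1\leq2\sqrt{\alpha_i\alpha_j}$. Since $H_\theta$ is traceless, its positive and negative parts both have trace $\|H_\theta\|_1/2$. Hence $\|H_\theta\|_2^2\leq\|H_\theta\|_1^2/2\leq2\alpha_i\alpha_j$. The average of $\|H_\theta\|_2^2$ over $\theta$ is $2\|C\|_2^2$, which proves (i).

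(ii) As $\Lambda$ preserves Hermiticity, it suffices to consider Hermitian $M=\sum_ix_i\proj{u_i}$ and $N=\sum_jy_j\proj{v_j}$, written in their eigenbases. The numbers $m_{ij}=\bra{v_j}\Lambda(\proj{u_i})\ket{v_j}$ are nonnegative, with $\sum_jm_{ij}\leq\|\Lambda^\dagger(\one)\|$ and $\sum_im_{ij}\leq\|\Lambda(\one)\|$. By the Cauchy--Schwarz inequality,
$$
|\Tr[N\Lambda(M)]|^2\leq\Big(\sum_{i,j}m_{ij}x_i^2\Big)\Big(\sum_{i,j}m_{ij}y_j^2\Big)\leq\|\Lambda^\dagger(\one)\|\,\|\Lambda(\one)\|\,\|M\|_2^2\,\|N\|_2^2 .
$$

(iii) With $\omega=\Lambda(\one)$ we have $-b\omega\leq\Lambda(M)\leq a\omega$. If $\Lambda(M)$ is semidefinite, then $\nu(\Lambda(M))=0$. Otherwise let $\ket u$ and $\ket v$ be orthonormal eigenvectors for its largest eigenvalue $a'>0$ and its smallest eigenvalue $-b'<0$. Then $a'b'\leq ab\,\bra u\omega\ket u\bra v\omega\ket v\leq ab/4$, because $\bra u\omega\ket u+\bra v\omega\ket v\leq1$. \qed

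\medskip
\emph{The case $k=1$}. By Lemma 1, every positive map $\Theta:M_n\to M_n$ satisfies $\TR\,\Theta\geq-\Tr\Theta(\one)$.

\medskip
\emph{The case $k=2$}. Let $\alpha=\Lambda_1^\dagger(\one)$, $\beta=\Lambda_2(\one)$ and $s=\Tr(\alpha\beta)=\Tr\Lambda_1\Lambda_2(\one)$. The case $k=1$ applied to $\Lambda_1\Lambda_2$ gives $\TR(\Lambda_2\Lambda_1)\geq-s$. In an eigenbasis of $\alpha$ we have $\Lambda_1(\proj i)\leq\alpha_i\one$, and hence $\Lambda_2\Lambda_1(\proj i)\leq\alpha_i\beta$. Lemma 1 now gives
$$
\TR(\Lambda_2\Lambda_1)\geq-\sum_{i\neq j}\alpha_i\bra j\beta\ket j=-(1-s).
$$
Adding the two bounds yields $\TR(\Lambda_2\Lambda_1)\geq-1/2$.

\medskip
\emph{The case $k=3$}. Indices are taken modulo $3$. In fixed dimensions the normalized positive maps form a compact set, by Lemma 2(i). Choose a triple at which $\TR(\Lambda_3\Lambda_2\Lambda_1)$ takes its minimum $\tau$. We may assume that $\tau<0$. By homogeneity,
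\begin{equation}\label{var}
\TR(\Lambda_3'\Lambda_2'\Lambda_1')-\tau\prod_j\Tr\Lambda_j'(\one)\geq0
\end{equation}
for all positive maps $\Lambda_j'$ in these dimensions, with equality at the chosen triple.

Put $\Theta_j=\Lambda_{j+2}\Lambda_{j+1}\Lambda_j$. For a Hermitian $H\in M_{n_j}$ and real $\epsilon$, let $C_\epsilon(M)=(\one+\epsilon H)M(\one+\epsilon H)$ and $L_H(M)=HM+MH$. In (\ref{var}) we replace either $\Lambda_j$ by $\Lambda_jC_\epsilon$, or $\Lambda_{j+2}$ by $C_\epsilon\Lambda_{j+2}$, and keep the other two maps. In both cases the derivative at $\epsilon=0$ vanishes, so
\begin{equation}\label{stat}
2\tau\,\Tr[H\Lambda_j^\dagger(\one)]=\TR(\Theta_jL_H)=2\tau\,\Tr[H\Lambda_{j+2}(\one)] .
\end{equation}
Since $H$ is arbitrary, $\Lambda_j^\dagger(\one)$ and $\Lambda_{j+2}(\one)$ are the same density matrix $\omega_j$. Let $\lambda_j>0$ be its largest eigenvalue, and let $\ket0$ be a corresponding unit eigenvector.

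Take $H=E=\proj0$. Then $L_E(M)=2EME+\Gamma(M)$, where
$$
\Gamma(M)=EM(\one-E)+(\one-E)ME
$$
is an orthogonal projection on the Hilbert--Schmidt space. The first term of $L_E$ contributes $2\bra0\Theta_j(E)\ket0\geq0$ to (\ref{stat}). Therefore
$$
2\tau\lambda_j\geq\TR(\Gamma\Theta_j\Gamma)\geq-\|\Gamma\Lambda_{j+2}\|_{\rm HS}\,\|\Lambda_{j+1}\|_{\rm op}\,\|\Lambda_j\Gamma\|_{\rm HS}.
$$
Lemma 2(i), in an eigenbasis of $\omega_j$, gives $\|\Lambda_j\Gamma\|_{\rm HS}^2\leq2\lambda_j(1-\lambda_j)$. Applied to $\Lambda_{j+2}^\dagger$, it gives the same bound for $\|\Gamma\Lambda_{j+2}\|_{\rm HS}^2$. Lemma 2(ii) gives $\|\Lambda_{j+1}\|_{\rm op}^2\leq\lambda_{j+1}\lambda_{j+2}$. Hence
$$
|\tau|\leq(1-\lambda_j)\sqrt{\lambda_{j+1}\lambda_{j+2}},\qquad j=1,2,3 .
$$
Multiplying these three inequalities, we obtain $|\tau|^3\leq\prod_j\lambda_j(1-\lambda_j)\leq4^{-3}$, that is, $\tau\geq-1/4$.

\medskip
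\emph{The case $k\geq4$}. Let $\Theta=\Lambda_k\cdots\Lambda_1$. By continuity we may add a small multiple of $\Pi$ to each map and normalize again. Then $\Theta^\dagger$ sends density matrices to positive definite matrices. Brouwer's theorem, applied to $G\mapsto\Theta^\dagger(G)/\Tr\Theta^\dagger(G)$, gives $G>0$ and $\mu_0>0$ with $\Theta^\dagger(G)=\mu_0G$. If $-cG\leq M\leq cG$, then $(\Theta^\dagger)^n(M)$ lies between $\pm c\mu_0^nG$. Thus $\mu_0$ is the spectral radius of $\Theta$.

The hyperplane $\mathcal N=\{M=M^\dagger:\Tr(GM)=0\}$ is invariant under $\Theta$, and $\Theta$ acts on the quotient as multiplication by $\mu_0$. The remaining eigenvalues $\mu_1,\mu_2,\dots$ of $\Theta$, counted with multiplicity, are therefore those of its restriction to $\mathcal N$. Every nonzero $M\in\mathcal N$ has eigenvalues of both signs. Hence the continuous, positively homogeneous function $\nu$ is bounded on $\mathcal N$ from above and below by positive multiples of $\|M\|_2$. By Lemma 2(iii), $\nu(\Theta^n(M))\leq2^{-kn}\nu(M)$ for all $n$. It follows that
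\begin{equation}\label{second}
|\mu_i|\leq2^{-k},\qquad i\geq1 .
\end{equation}

Let $s_i(\cdot)$ denote the singular values in decreasing order, with rectangular matrices padded by zeros. For every $r>0$, the inequalities of Weyl and Horn \cite{hj} state that $\sum_i|\mu_i|^r\leq\sum_is_i(\Theta)^r\leq\sum_i\prod_js_i(\Lambda_j)^r$. Taking $r=2/k$ and using H\"older's inequality and Lemma 2(i), we get
\begin{equation}\label{weyl}
\sum_{i\geq0}|\mu_i|^{2/k}\leq\prod_{j=1}^k\|\Lambda_j\|_{\rm HS}^{2/k}\leq1 .
\end{equation}
Put $m=\max_{i\geq1}|\mu_i|^{2/k}$ and $u=\mu_0^{2/k}$. If $m=0$ or $\mathcal N=\{0\}$, then $\TR\,\Theta=\mu_0>0$. Otherwise $0<m\leq u$, and $m\leq1/4$ by (\ref{second}). From (\ref{weyl}),
$$
-\TR\,\Theta\leq\sum_{i\geq1}|\mu_i|-\mu_0\leq m^{k/2-1}(1-u)-u^{k/2}\leq m^{k/2-2}\,m(1-2m)\leq4^{2-k/2}\cdot\frac18=2^{1-k}.
$$
The last inequality uses $k\geq4$ and $m(1-2m)\leq1/8$. This completes the proof of Observation 2.

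\section{Appendix B: Observation 1}

\emph{Part (a)}. The definition (\ref{q}) is symmetric in $A$ and $B$, so the orientation of the copies does not matter. With $z_j=(1-p_j)/(p_jD_j)$ we have
$$
\Lambda_{\rho_j}=p_j(\Lambda_{\sigma_j}+z_j\Pi),\qquad\frac1{q_j}=1+\frac{2z_j}{\eta_j}.
$$
Expanding (\ref{transfer}) gives
\begin{equation}\label{expand}
\frac{R_k}{p_1\cdots p_k}=\sum_{S\subseteq\{1,\dots,k\}}t_S\prod_{j\in S}z_j .
\end{equation}
Here $t_S$ is the trace in (\ref{transfer}) with $\Lambda_{\rho_j}$ replaced by $\Pi$ for $j\in S$, and by $\Lambda_{\sigma_j}$ for $j\notin S$. For $S\neq\emptyset$, the positions in $S$ cut the cyclic product into $|S|$ arcs $\Xi_1,\dots,\Xi_{|S|}$. Each arc is a positive map, and
$$
t_S=\prod_{l=1}^{|S|}\Tr\Xi_l(\one)\geq0 .
$$
We claim that
\begin{equation}\label{claim}
t_\emptyset\geq-2^{1-|S|}\,t_S\prod_{j\in S}\eta_j .
\end{equation}
The cyclic product defining $t_\emptyset$ consists of the arcs and of the maps $\Lambda_{\sigma_j}$, $j\in S$. We group these factors as follows. If $\eta_j=\|\sigma_{j,B}\|$, we join $\Lambda_{\sigma_j}$ to the arc acting after it. Otherwise, if $\eta_j=\|\sigma_{j,A}\|$, we join it to the arc acting before it. For any positive map $\Xi$ and any state $\sigma$,
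$$
\Tr\Xi\Lambda_\sigma(\one)=\Tr\Xi(\sigma_B)\leq\|\sigma_B\|\Tr\Xi(\one),\qquad
\Tr\Lambda_\sigma\Xi(\one)=\Tr[\sigma_A\Xi(\one)]\leq\|\sigma_A\|\Tr\Xi(\one).
$$
So each joining multiplies the trace of the image of $\one$ by at most $\eta_j$. In the remaining case $\eta_j=1/2$, we keep $\Lambda_{\sigma_j}$ as a separate factor. It has $\Tr\Lambda_{\sigma_j}(\one)=1$ and raises the number of factors by one, which contributes $1/2=\eta_j$ in (\ref{main}). Observation 2 applied to the grouped factors proves (\ref{claim}).

If $t_\emptyset\geq0$, all terms of (\ref{expand}) are nonnegative. If $t_\emptyset<0$, then (\ref{claim}) reads $t_S\geq\frac12|t_\emptyset|\prod_{j\in S}(2/\eta_j)$, and
$$
\frac{R_k}{p_1\cdots p_k}\geq-|t_\emptyset|+\frac{|t_\emptyset|}{2}\Big[\prod_{j=1}^k\Big(1+\frac{2z_j}{\eta_j}\Big)-1\Big]=\frac{|t_\emptyset|}{2}\Big(\frac1{q_1\cdots q_k}-3\Big)\geq0 .
$$

\emph{Part (b)}. Choose local bases in which $\sigma_j$ is the projector onto $r_j^{-1/2}\sum_{i<r_j}\ket{ii}$, so that $\eta_j=1/r_j$. We use two-qubit operators acting on the span of $\ket0,\ket1$ in each subsystem, extended by zero. This extension takes witnesses to witnesses. The compression of $\rho_j$ to these subspaces is
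$$
\frac{2p_j}{r_j}\proj{\psi^+}+\frac{1-p_j}{D_j}\one=\frac{N_j}{4}\big[\one+q_j(X\otimes X-Y\otimes Y+Z\otimes Z)\big],\qquad N_j=\frac{2p_j}{r_j}+\frac{4(1-p_j)}{D_j}>0 .
$$
For a sign vector $e=(e_1,e_2,e_3)\in\{\pm1\}^3$ define
$$
W(e)=\one+e_1X\otimes X-e_2Y\otimes Y+e_3Z\otimes Z .
$$
This operator is diagonal in the Bell basis. If $e_1e_2e_3=1$, it is four times a Bell projector. If $e_1e_2e_3=-1$, it is the partial transpose of such an operator and has the eigenvalue $-2$, so it is a witness. In this notation $V_1=W(-,+,+)$, $V_2=W(+,-,+)$, $V_3=W(+,+,-)$ and $P=W(+,-,-)$.

In the basis $\one,X,Y,Z$, the composition of $\Lambda_{W(e)}$ with the map of the compressed state is $N_j\,\mathrm{diag}(1,q_je_1,q_je_2,q_je_3)$. Hence the ring with $W_j=W(e^{(j)})$ has the value
\begin{equation}\label{pauli}
R_k=N_1\cdots N_k\Big[1+q_1\cdots q_k\sum_{a=1}^3\prod_{j=1}^ke_a^{(j)}\Big].
\end{equation}
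For $k=1$ we take $W(-,-,-)$. For odd $k\geq3$ we take $V_2$, $V_3$ and $k-2$ times $V_1$. For even $k$ we take $P$ and $k-1$ times $V_1$. In each case the bracket in (\ref{pauli}) equals $1-3q_1\cdots q_k<0$.

For even $k$ we finally replace $P$ by $P+\epsilon V_2$ with a small $\epsilon>0$. This is a witness, since it is block positive and has the eigenvalue $-2\epsilon$ on the singlet. By continuity the ring remains negative. On a single copy, (\ref{pauli}) gives $\Tr(V_a\rho)=N(1+q)>0$ and $\Tr(P\rho)=N(1-q)\geq0$. Thus for $k\geq2$ none of the witnesses used detects $\rho$ linearly.

\section{Appendix C: Observation 3}

The state of Example 3 is
$$
\rho_\theta=\frac14\Big[\one+p\cos\theta\,(Z\otimes Z-X\otimes X)+p\sin\theta\,(X\otimes Z+Z\otimes X)+p\,Y\otimes Y\Big].
$$
Both $\rho_\theta$ and $W$ are symmetric under the exchange of the two qubits, so all rings of the same length have the same value. The map $\Lambda_W\Lambda_{\rho_\theta}$ acts as
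$$
\one\mapsto\one,\qquad Y\mapsto0,\qquad X\mapsto p(\cos\theta\,X+\sin\theta\,Z),\qquad Z\mapsto p(-\sin\theta\,X+\cos\theta\,Z).
$$
Its eigenvalues are $1$, $0$ and $pe^{\pm\mathrm i\theta}$, and (\ref{cos}) follows from (\ref{transfer}).

For $\theta=4\pi/(6k-3)$ we have $j\theta=\frac{2\pi}{3}\cdot\frac{2j}{2k-1}$. If $1\leq j<k$, then $0<j\theta<2\pi/3$, so $\cos j\theta>-1/2$ and $R_j>0$. An arrangement on fewer than $k$ copies is a product of such rings and is positive as well. If some subsystems are left unmeasured, the rings through them contain the identity operator in place of $W$ and have the value $1$. On the other hand, $2\pi/3<k\theta\leq8\pi/9$, so $\cos k\theta<-1/2$. Therefore $R_k<0$ on the nonempty range $(2|\cos k\theta|)^{-1/k}<p\leq1$.

\section{Appendix D: Observation 4 and entanglement swapping}

Consider the graph whose vertices are the subsystems, with one edge for each copy of $\rho$ and one edge for each witness. Every vertex lies on exactly one copy and on at most one witness. The connected components are thus rings, and open chains which begin and end with a copy. The positive semidefinite operators act precisely on the ends of the chains.

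By assumption every ring has length $\ell\geq2$. Since $q^\ell\leq q^2\leq1/3$, its value is nonnegative by Observation 1(a). For a chain with $\ell$ copies, multiply the copies by the witnesses of the chain and trace out the inner subsystems. This leaves a Hermitian operator $K$ on the two ends. If $\ell=1$, then $K=\rho\geq0$. If $\ell\geq2$ and $Q\geq0$, then $\Tr(KQ)$ is the value of a ring of length $\ell$, so again $K\geq0$. The total expectation value is the product of the ring values and of the trace of two positive semidefinite operators, namely the tensor product of all the $K$ and the tensor product of the chosen positive semidefinite operators. This proves Observation 4.

For the swapping chain, fix a record of outcomes. It corresponds to effects $E_j\geq0$ on $B_jA_{j+1}$, $j<k$, also when the measurements are chosen adaptively. Let $K$ be the resulting unnormalized state of $A_1B_k$. For any block positive $V$ on $B_kA_1$, the number $\Tr(KV)$ is the value of the ring with operators $E_1,\dots,E_{k-1},V$. If $q_1\cdots q_k\leq1/3$, it is nonnegative by Observation 1(a), and hence $K$ is separable.

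Conversely, let the $\sigma_j$ be maximally entangled. In the bases of Appendix B, take $E_j=\proj{\psi^+}=W(+,+,+)/4$ and $V=W(-,-,-)$. By (\ref{pauli}), $\Tr(KV)$ is a positive multiple of $1-3q_1\cdots q_k$. Thus $K$ is entangled when $q_1\cdots q_k>1/3$. For isotropic links $1/q_j=1+2(1-p_j)/(p_jd_j)$, which gives (\ref{chain}).
\end{widetext}

\end{document}
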